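\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{The probability of winning at Minesweeper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Minesweeper on a $d$-dimensional box in which each cell
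independently contains a mine with probability $p$. For every $d \ge 2$ and
every box with long sides, we give an asymptotic formula for the logarithm of
the optimal winning probability as $p \to 0$. This determines the threshold
for solvability and the limit in the critical window, extending a planar
theorem of Louf, and correcting it for elongated boards. The main step is to
find the smallest ambiguous patterns exactly, in the bulk and at faces of every
positive dimension. In high dimensions, the threshold for the cube is governed
by its faces of dimension four or five.
\end{abstract}

\maketitle

\section{Introduction}

The worst-case behaviour of Minesweeper is well understood. Deciding whether a
position is consistent is NP-complete~\cite{Kaye}, and deciding whether it
admits a deduction is coNP-complete~\cite{SSR}; see also~\cite{deB}. Much less
is known about random boards, on which the game is actually played. Dempsey and
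Guinn~\cite{DG} observed a phase transition in simulations, and a rigorous
threshold was obtained only recently, by Louf~\cite{Louf}.

The game is played on a box $Q = [n_1] \times \dots \times [n_d]$. We use the
$\ell^\infty$-distance, and write $N(x)$ for the set of cells at distance at
most one from $x$. A set $M \subset Q$ of \emph{mines} contains each cell
independently with probability $p$, and is hidden from the player, who uncovers
cells one at a time. If she uncovers a mine she loses. If she uncovers a cell
$x \notin M$ she learns the \emph{clue} $|M \cap N(x)|$, and she wins once all
of $Q \setminus M$ is uncovered. Let $W(Q,p)$ be her probability of winning
with the best strategy. Our results hold whether or not she is told $|M|$.

Louf showed that the threshold for a square board is at
$p = \Theta(|Q|^{-1/6})$, and that inside this window $W(Q,p)$ is bounded away
from $0$ and $1$. His main step is a case analysis, which shows that the
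smallest patterns that force a guess in the plane have six mines. He points out
that this analysis depends on having so few mines and says little about
ambiguous patterns in general, and he asks for a better understanding of their
structure and number.

In this paper we replace the case analysis by an inequality that holds in every
dimension, and use it to determine $\log W(Q,p)$ asymptotically. For $i \ge 1$
and $j \ge 0$, set
\begin{equation}\label{eq:m}
f_{i,j}(a,b) = 3^{i-a}\, 2^{a+j-b} + 2^{a+b-1}
\qquad\text{and}\qquad
m(i,j) = \min f_{i,j}(a,b),
\end{equation}
where the minimum is over integers $0 \le a \le i$ and $0 \le b \le j$, not
both zero. Let $c(i,j)$ be the sum of $\binom{i}{a}\binom{j}{b}$ over the pairs
that attain it. A \emph{wall} of $Q$ is one of the $2d$ sets $\{x_l = 1\}$ and
$\{x_l = n_l\}$. A \emph{face} of dimension $i$ is an intersection of $d-i$
walls in distinct directions, so $Q$ itself is a face. For a face $F$ of
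dimension $i \ge 1$ write $m_F = m(i,d-i)$ and $c_F = c(i,d-i)$, and define
\[
\Lambda = \Lambda(Q,p) = \sum_{F \,:\, \dim F \ge 1} c_F\, |F|\, p^{m_F}.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $d \ge 2$ there exists $C > 0$ such that, if
$n = \min_l n_l \ge C$ and $0 < p \le 1/2$, then
\[
\Big( 1 - \frac{C}{n} - C p^{1/(d+1)} \Big) \Lambda
\,\le\, - \log W(Q,p) \,\le\, (1 + Cp) \Lambda + Cp.
\]
The second inequality is achieved by a strategy that runs in time $O(|Q|)$.
\end{theorem}

A term of order $p$ is necessary, because of the first move. Note that $p$ need
not depend on $Q$, so the theorem also covers small constant densities, at
which winning is exponentially unlikely. Here are some special cases.

\begin{corollary}\label{cor:main}
The following hold as the sides of $Q$ tend to infinity, with $\lambda > 0$
fixed.
\begin{enumerate}
\item[$(a)$] If $d = 2$ and $p \to 0$, then
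\[
-\log W(Q,p) = \big(1 + o(1)\big)
\big( n_1 n_2\, p^6 + 4(n_1 + n_2)\, p^4 \big) + O(p).
\]
\item[$(b)$] We have
\begin{align*}
W\big([n]^3, \lambda n^{-1/4}\big) &\to \exp\big(-\lambda^{12} - 18\lambda^8\big),\\
W\big([n]^4, \lambda n^{-1/5}\big) &\to \exp\big(-48\lambda^{10}\big).
\end{align*}
\item[$(c)$] For every $d \ge 2$, the threshold for $[n]^d$ is at
$p = \Theta(n^{-\gamma_d})$, where $\gamma_d = \max_{1 \le i \le d} i / m(i,d-i)$.
If $d \ge 13$, then
\[
\gamma_d = \frac{4}{145 \cdot 2^{(d-11)/2}} \quad (d \text{ odd}),
\qquad
\gamma_d = \frac{5}{499 \cdot 2^{(d-14)/2}} \quad (d \text{ even}).
\]
\end{enumerate}
\end{corollary}

These formulae reflect a competition between the faces. We will show that
$m(i,j)$ is exactly the number of mines needed to force a guess at a face of
dimension $i$ and codimension $j$. In the bulk this number is $3 \cdot 2^{d-1}$,
but at a face of bounded dimension it is only of order $2^{d/2}$. For the
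square the bulk dominates, for the three-dimensional cube it ties with the
walls, and for $d \ge 13$ the faces of dimension four (for odd $d$) or five
(for even $d$) dominate.

Part~$(a)$ gives the limit $\exp(-\lambda^6)$ on square boards with
$p = \lambda |Q|^{-1/6}$; this value can also be extracted from the Poisson
approximation sketched in~\cite{Louf}. The threshold $|Q|^{-1/6}$ is stated
there for all rectangles with growing sides, but the argument assumes that no
mine lies near a wall, which is not the case at these densities. By part~$(a)$,
the statement is false when $n_2 \gg n_1^2$, where the threshold is
$n_2^{-1/4}$.

In Section~\ref{sec:outline} we describe the smallest ambiguous patterns and
outline the proof. Their optimality is proved in
Sections~\ref{sec:uncertainty} and~\ref{sec:families}, and the two bounds on
$W(Q,p)$ in Sections~\ref{sec:upper} and~\ref{sec:lower}. In
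Section~\ref{sec:consequences} we deduce Corollary~\ref{cor:main} and a hitting
time theorem, and count ambiguous patterns on the exponential scale.
Section~\ref{sec:problems} contains some open problems.

\section{Outline of the proof}\label{sec:outline}

It is helpful to begin on a line. Moving a mine from $1$ to $0$ changes only
the clues at $-1$ and $2$. If these two cells are themselves mines, then the
change cannot be seen, and the player has to guess. If instead the line ends at
$0$, then the cell $-1$ does not exist, and one fewer mine is needed. In higher
dimensions we can take products of these examples. In each direction we choose
whether or not to move the mines; doing so doubles the number of cells in
doubt, but reduces the number of clues that must be hidden. The minimum
in~\eqref{eq:m} is the best compromise.

\subsection{Ambiguous families}

Near a face, the board looks like $B_{i,j} = \Z^i \times \N^j$, where
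$\N = \{0,1,2,\dots\}$. We call the first $i$ directions \emph{free} and the
others \emph{walled}. For a function $\delta$ on any board, define
\[
(K\delta)(x) = \sum_{y \in N(x)} \delta(y),
\]
so that the clues of $M$ are given by $K\one_M$.

\begin{defn}
A finite collection $\C$ of at least two finite subsets of a board is an
\emph{ambiguous family} if the functions $K\one_M$, for $M \in \C$, all agree
outside $\bigcup_{M \in \C} M$.
\end{defn}

In the plane, the members of such families are the ambiguous patterns
of~\cite{Louf}. Since a randomized strategy is an average of deterministic
ones, we consider only the latter.

\begin{obs}\label{obs:twins}
If $\{M,M'\}$ is an ambiguous family in $Q$ with $|M| = |M'|$, then no strategy
wins on both $M$ and $M'$.
\end{obs}

\begin{proof}
The two games coincide until a cell of $M \cup M'$ is uncovered, and then one
of them is lost. To win on $M'$ the player must uncover a cell of
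$M \setminus M'$.
\end{proof}

Let $S$ be a set of directions, of which $a$ are free and $b$ are walled, and
let $y \in B_{i,j}$ have all walled coordinates equal to zero. The associated
\emph{block}, of \emph{type} $(a,b)$, is the function
\[
\delta = \bigotimes_{l \in S} \big( \one_{y_l} - \one_{y_l+1} \big)
\otimes \bigotimes_{l \notin S} \one_{y_l}.
\]
The support of $K\delta$ is a product set, with the following factors:
\begin{equation}\label{eq:table}
\begin{array}{c|cc}
 & l \in S & l \notin S \\ \hline
l \text{ free} & \{y_l - 1,\, y_l + 2\} & \{y_l - 1,\, y_l,\, y_l + 1\} \\
l \text{ walled} & \{2\} & \{0,1\}
\end{array}
\end{equation}
In particular, this set determines the block. If $S \ne \emptyset$ then it is
disjoint from $\supp \delta$, and the two \emph{patterns}
\[
M^\pm = \supp K\delta \,\cup\, \{ x : \delta(x) = \pm 1 \}
\]
form an ambiguous family. Each has $f_{i,j}(a,b)$ cells. We call $\{M^+,M^-\}$
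a \emph{trap} if $f_{i,j}(a,b) = m(i,j)$, so there are $c(i,j)$ traps up to
translation.

The three planar traps, which are familiar to players, are shown below. The
cells marked $*$ are mines, as are either those marked $+$ or those marked $-$,
and the horizontal lines are walls.
\[
\begin{array}{cccc}
* & \cdot & \cdot & * \\
\cdot & - & + & \cdot \\
\cdot & + & - & \cdot \\
* & \cdot & \cdot & *
\end{array}
\qquad\qquad
\begin{array}{cccc}
* & \cdot & \cdot & * \\
\cdot & - & + & \cdot \\
\cdot & + & - & \cdot \\ \hline
\end{array}
\qquad\qquad
\begin{array}{ccc}
* & * & * \\
\cdot & - & \cdot \\
\cdot & + & \cdot \\ \hline
\end{array}
\]
The heart of the paper is the following extremal theorem. The case $B_{2,0}$ is
due to Louf~\cite{Louf}.

\begin{theorem}\label{thm:ext}
Let $i \ge 1$ and $i + j \ge 2$, and let $\C$ be an ambiguous family in
$B_{i,j}$. Then every member of $\C$ has at least $m(i,j)$ cells. If every
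member has exactly $m(i,j)$ cells, then $\C$ is a trap.
\end{theorem}

We will need three simple facts about these numbers.

\begin{obs}\label{obs:m}
Let $i \ge 1$ and $d = i + j \ge 2$.
\begin{enumerate}
\item[$(a)$] $m(d,0) = 3 \cdot 2^{d-1}$ and $c(d,0) = 1$.
\item[$(b)$] If $i \ge 2$, then $m(i-1,j+1) \le m(i,j)$.
\item[$(c)$] $m(i,j) \le 2 \cdot 3^{i-1} 2^j < 3^i 2^j - 1$.
\end{enumerate}
\end{obs}

\begin{proof}
For $(a)$, note that $f_{d,0}(a,0)$ is strictly decreasing for
$1 \le a \le d$. For $(b)$, replace a minimizing pair $(a,b)$ by $(a-1,b+1)$ if
$a \ge 1$, and keep it otherwise. For $(c)$, use the pair $(1,1)$ if $j \ge 1$
and the pair $(2,0)$ if $j = 0$.
\end{proof}

Given a face $F$ of $Q$ of dimension $i \ge 1$, we regard $Q$ as a subset of
$B_{i,d-i}$, by translating and reflecting it so that the walls defining $F$
become the walls of $B_{i,d-i}$. A \emph{trap at $F$} is a trap both of whose
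patterns lie in $Q$. There are at most $c_F |F|$ traps at $F$.

\subsection{A sketch of the proof of Theorem~\ref{thm:main}}

The expected number of traps that occur is about $2\Lambda$, and each of them
halves the chance of winning. This will give the upper bound on $W(Q,p)$.

For the lower bound, the player bets that the mines are nowhere more crowded
than in a trap, and that every trap which occurs has sign $+$. By Harris's
inequality she is right with probability at least roughly $e^{-\Lambda}$. When
she is right, the rectangles process of Aizenman and Lebowitz~\cite{AL}, from
bootstrap percolation, confines the mines to separate boxes of bounded size,
and Theorem~\ref{thm:ext} shows that she can clear each box. The idea of first
uncovering all zero clues and then treating the remaining islands separately is
taken from~\cite{Louf}.

To prove Theorem~\ref{thm:ext}, we first show that an integer-valued function
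$\delta$ and its image $K\delta$ cannot both be small. This does not suffice,
because in a large family the support of $K\delta$ may be hidden under cells
that are mines only in other members. We avoid this difficulty by working in
the outermost layers of the region in doubt.

\section{An uncertainty principle for the clues}\label{sec:uncertainty}

In this section and the next, all functions are integer-valued and finitely
supported. We write $\|\delta\| = \sum_x |\delta(x)|$,
$\delta^- = \max\{-\delta,0\}$ and $s(\delta) = |\supp K\delta|$. We allow
boards of dimension zero, on which $K$ is the identity.

Once a direction has been chosen, $\delta_y$ denotes the slice of $\delta$ at
height $y$. This is a function on the board formed by the other directions, and
it is zero if $y$ is off the board. For every height $y$ on the board,
\begin{equation}\label{eq:slice}
(K\delta)_y = K(\delta_{y-1} + \delta_y + \delta_{y+1}).
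\end{equation}
Moreover, $K$ is injective: if $x$ is the lexicographically largest point of
$\supp\delta$, then $K\delta$ takes the value $\delta(x)$ at $x + (1,\dots,1)$.

Say that a function is \emph{balanced} if it sums to zero along every
axis-parallel line. The first inequality in the next lemma is standard in
design theory (compare~\cite{FP}).

\begin{lemma}\label{lem:balanced}
If $\varphi \ne 0$ is a balanced function on $B_{a,b}$, then
$\|\varphi\| \ge 2^{a+b}$ and $s(\varphi) \ge 2^a$. If equality holds in both,
then $\pm\varphi$ is a block of type $(a,b)$.
\end{lemma}

\begin{proof}
We use induction on $a+b$, the case $a+b = 0$ being trivial. Choose a
direction. The slices of $\varphi$ are balanced and their sum is zero, so the
lowest and highest non-zero slices have heights $g < h$. Thus
$\|\varphi\| \ge \|\varphi_g\| + \|\varphi_h\| \ge 2^{a+b}$.
By~\eqref{eq:slice} we have $(K\varphi)_{h+1} = K\varphi_h$, and if the
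direction is free then also $(K\varphi)_{g-1} = K\varphi_g$. In either case
$s(\varphi) \ge 2^a$.

If equality holds in both, then $\varphi$ has only two non-zero slices,
$\varphi_g = -\varphi_h$, and $\pm\varphi_h$ is a block. Moreover, $K\varphi$
has no non-zero slices other than those just counted. Hence $h = g+1$, since
otherwise $(K\varphi)_h = K\varphi_h \ne 0$. If the direction is walled then
$g = 0$, since otherwise $(K\varphi)_{g-1} \ne 0$.
\end{proof}

We can now prove the main inequality, which is in the spirit of the discrete
uncertainty principle of Donoho and Stark~\cite{DS}.

\begin{lemma}\label{lem:unc}
Let $i,j \ge 0$, and let $\delta \ne 0$ be a function on $B_{i,j}$. There exist
$0 \le a \le i$ and $0 \le b \le j$ such that
\begin{equation}\label{eq:unc}
\|\delta\| \ge 2^{a+b}
\qquad\text{and}\qquad
s(\delta) \ge 3^{i-a}\, 2^{a+j-b},
\end{equation}
and such that $\|\delta^-\| = \|\delta\|/2$ if $(a,b) \ne (0,0)$. If equality
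holds in both parts of~\eqref{eq:unc}, then $\pm\delta$ is a block of type
$(a,b)$.
\end{lemma}

\begin{proof}
The \emph{marginal} of $\delta$ on a set of directions is obtained by summing
over all other coordinates. Let $S$ be a minimal set whose marginal $\varphi$
is non-zero, and suppose that it has $a$ free and $b$ walled directions. By
minimality, $\varphi$ is balanced. In particular, if $S \ne \emptyset$ then
$\sum_x \delta(x) = 0$, so $\|\delta^-\| = \|\delta\|/2$. By
Lemma~\ref{lem:balanced}, we have $\|\delta\| \ge \|\varphi\| \ge 2^{a+b}$.

Write cells as $(x,z)$, where $x$ consists of the coordinates in $S$. For each
$l \notin S$, let $P_l$ be a residue class modulo $3$ in the $l$th coordinate:
any of the three if $l$ is free, and the class of $0$ or $1$ if $l$ is walled.
In each case the one-dimensional neighbourhoods of the points of $P_l$
partition the line or half-line. It follows that
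\[
\sum_{z \in \prod_l P_l} (K\delta)(x,z) = (K\varphi)(x).
\]
Each $x \in \supp K\varphi$, together with each of the $3^{i-a} 2^{j-b}$
choices of classes, therefore yields a different point of $\supp K\delta$.
Since $s(\varphi) \ge 2^a$, this proves~\eqref{eq:unc}.

Now suppose that equality holds in both parts. Then $\pm\varphi$ is a block, by
Lemma~\ref{lem:balanced}, and every point of $\supp K\delta$ lies over
$\supp K\varphi$. Since $\|\delta\| = \|\varphi\|$, each function
$\delta(\cdot,z)$ is supported in $\supp\varphi$. Let $z$ be lexicographically
largest such that $\psi = \delta(\cdot,z) \ne 0$. The restriction of $K\delta$
to $z + (1,\dots,1)$ is $K\psi$, so $\supp K\psi \subset \supp K\varphi$.

Choose a direction in $S$, and let $y$ and $y+1$ be the heights of
$\supp\varphi$. By~\eqref{eq:table}, $K\varphi$ vanishes at height $y$, and
hence so does $K\psi$. By~\eqref{eq:slice} and injectivity,
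$\psi_y + \psi_{y+1} = 0$. Thus $\psi$ is balanced, so
$\|\psi\| \ge 2^{a+b} = \|\delta\|$, and therefore
$\delta = \varphi \otimes \one_z$. Finally, $s(\delta) = 2^a |N(z)|$, so
equality forces the walled coordinates of $z$ to be zero.
\end{proof}

\section{The smallest ambiguous families}\label{sec:families}

In this section we prove Theorem~\ref{thm:ext}. Fix an ambiguous family $\C$ in
$B_{i,j}$, and write $m = m(i,j)$. Let $I$ be the set of cells that lie in all
members of $\C$, and $V$ the set of cells that lie in some but not all. A
\emph{difference} is a function $\delta = \one_M - \one_{M_0}$, where
$M,M_0 \in \C$ are distinct. Every difference satisfies
\begin{equation}\label{eq:diff}
\supp\delta \subset V, \qquad \supp K\delta \subset I \cup V
\qquad\text{and}\qquad \supp \delta^- \subset M_0 \cap V.
\end{equation}
Note that for each $M_0 \in \C$ and $x \in V$, we can choose $M$ so that
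$\delta(x) \ne 0$. We divide into two cases according to the shape of $V$.

\begin{lemma}\label{lem:thick}
Suppose that $V$ meets more than one slice in some free direction. Then every
member of $\C$ has at least $m$ cells. If all have exactly $m$, then all
differences are equal, up to sign, to a single block.
\end{lemma}

\begin{proof}
Let $g < h$ be the least and greatest heights of $V$ in this direction. For a
function $\eta \ne 0$ on $B_{i-1,j}$, set $G(\eta) = s(\eta) + \|\eta^-\|$, and
let $(a,b)$ be given by Lemma~\ref{lem:unc}. Then
\begin{equation}\label{eq:G}
G(\eta) \ge
\begin{cases}
f_{i,j}(a+1,b)/2 & \text{if } (a,b) \ne (0,0),\\
3^{i-1} 2^j + \|\eta^-\| & \text{if } (a,b) = (0,0).
\end{cases}
\end{equation}
In both cases $G(\eta) \ge m/2$, by Observation~\ref{obs:m}$(c)$.

Given $M_0 \in \C$, choose $M$ so that $\delta_h \ne 0$. Since $V$ does not
reach height $h+1$, the support of $(K\delta)_{h+1} = K\delta_h$ lies in $I$.
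Thus $M_0$ has at least $G(\delta_h) \ge m/2$ cells at heights $h$ and $h+1$.
Similarly it has at least $m/2$ cells at heights $g-1$ and $g$, so
$|M_0| \ge m$.

Now suppose that every member has $m$ cells, so that all of these bounds are
tight. Then $V$ lies at heights $g$ and $h$, and $I$ lies at heights $g-1$ and
$h+1$. Moreover, for every difference with $\delta_h \ne 0$, we have
$G(\delta_h) = G(-\delta_h) = m/2$, and $\supp K\delta_h$ is the whole slice of
$I$ at height $h+1$. The second case of~\eqref{eq:G} is impossible, since one
of $\pm\delta_h$ has a non-zero negative part. So equality holds
in~\eqref{eq:unc}, and $\pm\delta_h$ is a block $u$ of type other than $(0,0)$.
This block is determined by $I$, and therefore the slice of $V$ at height $h$
is $\supp u$. In the same way there is a block $v$ such that
$\delta_g \in \{0,\pm v\}$ for every difference, and the slice of $V$ at height
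$g$ is $\supp v$.

If $h > g+1$ and $\delta_h = u$, then $(K\delta)_h = Ku$ is non-zero outside
$\supp u$, contradicting~\eqref{eq:diff}. Hence $h = g+1$. Let $\delta$ be any
difference, and set $\eps = \delta_g + \delta_h$. Since
$(K\delta)_g = (K\delta)_h = K\eps$, we have
\[
\supp K\eps \subset \supp u \cap \supp v.
\]
It remains to show that $\eps = 0$, so suppose not. If $B_{i-1,j}$ has a free
direction, then in that direction $\supp K\eps$ contains two heights that
differ by at least two, whereas $\supp u$ does not. Hence $i = 1$ and
$j \ge 1$. Now $\supp K\eps \subset \{0,1\}^j$, so by~\eqref{eq:slice} the
highest non-zero slice of $\eps$ in every direction has height zero. Thus
$\eps$ is supported at the origin, and $\supp K\eps = \{0,1\}^j$. But then $u$
and $v$ are both the block with support $\{0,1\}^j$, and $\eps$ is a multiple
of this block, which is a contradiction.
\end{proof}

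\begin{lemma}\label{lem:thin}
The conclusions of Lemma~\ref{lem:thick} also hold if $V$ meets only one slice
in each free direction.
\end{lemma}

\begin{proof}
We may assume that $V \subset \{0\}^i \times \N^j$, and we regard differences
as functions on $\N^j$. Set $t = 3^i \ge 3$. A point $z \in \N^j$ with
$(K\delta)(z) \ne 0$ corresponds to the $t$ cells of
$\{-1,0,1\}^i \times \{z\}$. By~\eqref{eq:diff}, at least $t-1$ of them lie in
$I$, and all $t$ do if $(0,z) \notin V$.

If $V$ consists only of the origin, then $|I| \ge t 2^j - 1 > m$, by
Observation~\ref{obs:m}$(c)$. Otherwise there is a walled direction in which
the greatest height of $V$ is $h \ge 1$. Given $M_0 \in \C$, choose $M$ so that
$\delta_h \ne 0$, and define functions on $\N^{j-1}$ by
\[
\eps_1 = \delta_h, \qquad \eps_2 = \delta_{h-1} + \delta_h
\qquad\text{and}\qquad \eps_3 = \delta_{h-2} + \delta_{h-1} + \delta_h.
\]
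The slices of $K\delta$ at heights $h+1$, $h$ and $h-1$ are $K\eps_1$,
$K\eps_2$ and $K\eps_3$, so
\begin{equation}\label{eq:thin}
|M_0| \,\ge\, t\, s(\eps_1) + (t-1)\big( s(\eps_2) + s(\eps_3) \big) + \|\delta^-\|.
\end{equation}

Suppose first that $\eps_2$ and $\eps_3$ are both non-zero. Apply
Lemma~\ref{lem:unc} to each $\eps_r$, and let $b$ be the largest of the three
values obtained. Then $s(\eps_r) \ge 2^{j-1-b}$ for each $r$, and
$\|\delta^-\| \ge \max_r \|\eps_r^-\|$, which is at least $2^{b-1}$ if
$b \ge 1$. Since $3t - 2 > 2t$, we obtain $|M_0| > f_{i,j}(0,b)$ if $b \ge 1$,
and $|M_0| > t2^j$ if $b = 0$. In either case $|M_0| > m$.

Suppose next that $\eps_2 = 0$ or $\eps_3 = 0$. Then $-\delta_h$ is a sum of
other slices of $\delta$, so $\|\delta^-\| \ge \|\delta_h\|$. Applying
Lemma~\ref{lem:unc} to $\delta_h$ gives
\[
|M_0| \,\ge\, t\, 2^{j-1-b} + 2^b \,=\, f_{i,j}(0,b+1) \,\ge\, m.
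\]

Finally, suppose that every member has $m$ cells. For every difference with
$\delta_h \ne 0$ we are then in the second case, with equality throughout. So
$\pm\delta_h$ is a block, $\eps_2 = 0$, and
$\|\delta\| = 2\|\delta^-\| = 2\|\delta_h\|$. Thus the only non-zero slices of
$\delta$ are $\delta_h$ and $\delta_{h-1} = -\delta_h$. Moreover, $I$ consists
exactly of the $t\,s(\delta_h)$ cells counted at height $h+1$.

It follows that the image under $K$ of any difference vanishes at all heights
up to $h$. Hence $h = 1$, since otherwise
$(K\delta)_{h-2} = -K\delta_h \ne 0$. For the same reason, no difference is
supported at height $0$ alone. Every difference is therefore, up to sign, a
block whose image under $K$ has support $I$, and there is only one such block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
The lower bound follows from Lemmas~\ref{lem:thick} and~\ref{lem:thin}. If
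every member has $m$ cells, then all differences are $\pm\delta$ for a single
block $\delta$, whose type $(a,b)$ is not $(0,0)$ because the members have
equal size. Since differences take values in $\{0,\pm1\}$, there are exactly
two members, and $V = \supp\delta$. By~\eqref{eq:diff} we have
$\supp K\delta \subset I$, so the two members contain $M^+$ and $M^-$. As
$f_{i,j}(a,b) \ge m$, they are equal to these patterns, and $\C$ is a trap.
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section we bound $W(Q,p)$ from above. From now on, implicit constants
depend only on $d$.

\begin{proposition}\label{prop:upper}
We have $-\log W(Q,p) \ge \big( 1 - O(n^{-1} + p^{1/(d+1)}) \big) \Lambda$.
\end{proposition}

\begin{proof}
Set $\ell = \min\{ n, \lfloor p^{-1/(d+1)} \rfloor \}$. We may assume that
$\ell \ge 10$, since otherwise the claim is trivial. Split each $[n_l]$ into
intervals of length between $\ell$ and $2\ell$, and call products of these
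intervals \emph{tiles}. \emph{Retain} a trap at $F$ if, in each direction
parallel to $F$, its cells lie in a single interval and have distance at least
three from both endpoints. Each retained trap lies in one tile, and at least
$(1 - 9/\ell)^d c_F |F|$ traps at $F$ are retained.

Distinct retained traps have no pattern in common. Indeed, a pattern determines
$F$, since the walls defining $F$ are exactly those within distance two of it.
It then determines the block, by~\eqref{eq:table}: we read off its extreme
coordinates in each free direction, and its greatest height in each walled
direction.

For a tile $T$, let $E_T$ be the event that $M \cap T$ is a pattern of a
retained trap in $T$, and let $X$ be the number of these events that occur.
They are independent, and a pattern with $k$ cells equals $M \cap T$ with
probability $p^k (1-p)^{|T|-k}$. Hence
\begin{equation}\label{eq:EX}
\sum_T \Pr(E_T) \,\ge\, 2 \big( 1 - (2\ell)^d p \big) (1 - 9/\ell)^d \Lambda.
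\end{equation}

Condition on the traps that occur, and on the mines outside their tiles. There
remain $2^X$ equally likely possibilities for $M$, all of the same size. Any
two of them form an ambiguous family, so by Observation~\ref{obs:twins} a
strategy wins on at most one. Therefore
\[
W(Q,p) \,\le\, \Ex\big[ 2^{-X} \big]
\,=\, \prod_T \Big( 1 - \frac{\Pr(E_T)}{2} \Big)
\,\le\, \exp\Big( - \frac12 \sum_T \Pr(E_T) \Big),
\]
and the proposition follows from~\eqref{eq:EX} and the choice of $\ell$.
\end{proof}

\section{The lower bound}\label{sec:lower}

Set $\bar m = 3 \cdot 2^{d-1}$ and $L = 6 \bar m$, and assume that $n > L$. A
box $R \subset Q$ is \emph{small} if its sides are at most $L$. It then meets
at most one wall in each direction, and we write $F(R)$ for the face defined by
the walls that it meets. Set $m(R) = m_{F(R)}$, or $m(R) = 0$ if $F(R)$ is a
corner. By Observation~\ref{obs:m}, we always have $m(R) \le \bar m$.

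\begin{defn}
A set $M \subset Q$ is \emph{sparse} if $|M \cap R| \le m(R)$ for every small
box $R$. It is \emph{good} if it is sparse and does not contain the pattern
$M^-$ of any trap.
\end{defn}

\begin{lemma}\label{lem:good}
If $p \le 1/2$, then $M$ is sparse with probability $1 - O(p\Lambda + p)$, and
\[
-\log \Pr(M \text{ is good}) \le \big(1 + O(p)\big) \Lambda + O(p).
\]
\end{lemma}

\begin{proof}
There are $O(|F|)$ small boxes with $F(R) = F$. So $M$ is sparse if and only if
it contains no member of a certain collection of non-empty sets $A$, with
$\sum_A p^{|A|} = O(p\Lambda + p)$. This proves the first statement. Adding the
patterns $M^-$ to the collection increases the sum by at most $\Lambda$.
Harris's inequality~\cite{Harris} states that decreasing events are positively
correlated under a product measure, so $M$ is good with probability at least
$\prod_A (1 - p^{|A|})$.
\end{proof}

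We next run the rectangles process~\cite{AL}. Start with the boxes $N(x)$, for
$x \in M$. While two of the current boxes are at distance at most one, replace
them by the smallest box containing both. We call the final boxes
\emph{islands}.

\begin{lemma}\label{lem:islands}
If $M$ is sparse, then every island is small. Moreover, the set $Z$ of cells
outside the islands is connected, and contains the corners of $Q$.
\end{lemma}

\begin{proof}
By induction, a box built from $k$ mines has sides at most $3k$. The first box
to be built from more than $\bar m$ mines would be built from at most
$2\bar m$. It would thus be small, contradicting sparseness. So every island is
small, and no island contains a corner, because $m(R) \ge 1$ for each island
$R$.

The cells at distance exactly one from an island $R$ lie in $Z$. They form a
union of slabs, with at least one slab in each direction, and any two slabs in
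different directions intersect. Since $d \ge 2$, this union is connected. A
path in $Q$ between two cells of $Z$ can therefore be diverted around each
island that it enters.
\end{proof}

\begin{proposition}\label{prop:lower}
There is a strategy, running in time $O(|Q|)$, that wins whenever $M$ is good.
\end{proposition}

\begin{proof}
Suppose that $M$ is good. The player uncovers a corner, and then repeatedly
uncovers all neighbours of cells with clue zero. Every cell of $Z$ is safe and
has clue zero, so by Lemma~\ref{lem:islands} she uncovers all of $Z$.

She can now find the islands. Let $Y$ be the set of cells that have not been
seen to have clue zero. It contains $N(x)$ for every mine $x$, and is contained
in the union of the islands. Run the rectangles process on the single cells of
$Y$. By induction, each box that appears lies in an island. Conversely, the
final boxes are pairwise at distance at least two and cover every $N(x)$, so by
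the same induction each island lies in one of them. The final boxes are thus
exactly the islands.

Fix an island $R$. The clues in $R$ depend only on $M \cap R$. The player keeps
a list $\C$ of all sets $M' \subset R$ such that
\begin{enumerate}
\item[$(i)$] $N(x) \subset R$ for every $x \in M'$;
\item[$(ii)$] $|M'| \le m(R)$, and $M'$ is not the pattern $M^-$ of a trap;
\item[$(iii)$] $M'$ avoids the uncovered cells of $R$, and gives their clues
correctly.
\end{enumerate}
The set $M \cap R$ is always on the list. As long as some covered cell of $R$
lies in no member of $\C$, she uncovers it, which is safe, and updates the
list.

Suppose that she stops with $|\C| \ge 2$, and consider $\C$ as a family in the
board $B_{i,j}$ associated with $F(R)$. By~$(i)$, and since $R$ meets no other
wall of $Q$, the clues of all members vanish outside $R$. Every cell of $R$
that lies in no member has been uncovered, so the clues agree there too. Thus
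$\C$ is an ambiguous family whose members have at most $m(i,j)$ cells. By
Theorem~\ref{thm:ext} it is a trap, which contradicts~$(ii)$. Hence she stops
with $\C = \{M \cap R\}$, having uncovered every safe cell of $R$.

The first stage takes linear time. If she gives up as soon as a box that is not
small appears, then each merger and each island takes bounded time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality is Proposition~\ref{prop:upper}, and the second follows
from Lemma~\ref{lem:good} and Proposition~\ref{prop:lower}.
\end{proof}

\section{Thresholds, hitting times and counting}\label{sec:consequences}

\subsection{Rectangles and cubes}

Evaluating~\eqref{eq:m} gives the following pairs
$\big(m(i,d-i),\, c(i,d-i)\big)$.
\[
\begin{array}{c|cccc}
 & i = 1 & i = 2 & i = 3 & i = 4 \\ \hline
d = 2 & (4,2) & (6,1) & & \\
d = 3 & (5,1) & (8,3) & (12,1) & \\
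d = 4 & (7,1) & (10,2) & (16,4) & (24,1)
\end{array}
\]

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The cube $[n]^d$ has $\binom{d}{i} 2^{d-i}$ faces of dimension $i$, each of
size $n^i$. Parts~$(a)$ and~$(b)$, and the first statement of~$(c)$, now follow
from Theorem~\ref{thm:main} and the table. (If $p$ does not tend to zero, then
$W \to 0$: for $p$ bounded away from $1$ apply the proof of
Proposition~\ref{prop:upper} with $\ell = 10$, noting that each $E_T$ has
probability bounded away from zero, and otherwise use $W \le 1 - p + p^{|Q|}$.)

To compute $\gamma_d$, set $r_i = 2^{(d+1)/2}\, i / m(i,d-i)$. The two terms of
$f_{i,d-i}(a,b)$ have product $2^{d-1} (3/2)^i (4/3)^a$. By the AM--GM
inequality,
\[
\frac{2^{(d+1)/2}\, i}{f_{i,d-i}(a,b)} \,\le\, i\, (2/3)^{i/2} (3/4)^{a/2}.
\]
The right-hand side is less than $1.7$ unless $a = 0$ and $i \in \{4,5,6\}$,
and it is at most $16/9$ unless $a = 0$ and $i = 5$. When $a = 0$, the best
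choice of $b$ is the one that makes the two terms closest in ratio.

If $d \ge 14$ is even, then for $i = 5$ the best choice is $b = d/2 + 2 \le d-5$.
This gives $m(5,d-5) = (243 + 256)\, 2^{(d-14)/2}$ and $r_5 > 1.81 > 16/9$.

If $d \ge 11$ is odd, then for $i = 4$ the best choice is
$b = (d+3)/2 \le d-4$. This gives $m(4,d-4) = (81 + 64)\, 2^{(d-11)/2}$ and
$r_4 = 256/145 > 1.76$. Optimizing over all integers $b$ in the other two cases
gives $r_5 \le 640/371 < 1.73$ and $r_6 \le 3072/1753 < 1.76$.
\end{proof}

\subsection{Adding mines one at a time}

Add mines to $Q$ in a uniformly random order, and let $\tau$ be the first time
at which they contain a pattern of a trap. The next theorem extends the hitting
time theorem of~\cite{Louf} to all boxes.

\begin{theorem}\label{thm:hit}
With high probability as $n \to \infty$, the strategy of
Proposition~\ref{prop:lower} wins at every time before $\tau$, and at time
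$\tau$ there is a second set of mines, of the same size, such that no strategy
wins on both.
\end{theorem}

\begin{proof}
Generate the order from independent uniform labels in $[0,1]$, and choose $p$
so that $\Lambda(Q,p) = \log n$. Since $\Lambda \ge n^d p^{\bar m}$, we have
$p\Lambda \to 0$. By Lemma~\ref{lem:good} and~\eqref{eq:EX}, with high
probability the set of cells with label at most $p$ is sparse and contains a
pattern of a trap. In this case the set of mines is sparse at time $\tau$, and
good at all earlier times.

At time $\tau$, let $R$ be the smallest box containing both patterns of a trap
that has appeared, at a face $F$. Then $m(R) \le m_F$, by
Observation~\ref{obs:m}$(b)$, so $R$ contains no other mine. Exchange the two
patterns and apply Observation~\ref{obs:twins}.
\end{proof}

\subsection{The number of ambiguous patterns}

Louf~\cite{Louf} also asks about the asymptotic enumeration of ambiguous
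patterns. Call a finite subset of $\Z^d$ \emph{unambiguous} if it lies in no
ambiguous family, and let $u_n$ be the number of unambiguous subsets of
$[n]^d$.

\begin{proposition}
For every $d \ge 2$ there exists $1 < \beta_d < 2$ such that
$u_n = (\beta_d + o(1))^{n^d}$.
\end{proposition}

\begin{proof}
Arrange $k^d$ translates of $[n]^d$ in a grid with gaps of width three, and
place an unambiguous set in each. We claim that the union $M$ is unambiguous.
Suppose that it lies in an ambiguous family $\C$, with union $U$. The set $Z$
of cells at distance at least two from all of the cubes is infinite and
connected. If $x \in Z \setminus U$, then its clue is zero for $M$, and hence
for every member, so $N(x) \cap U = \emptyset$. Since $U$ is finite, it follows
that $U$ avoids $Z$ and all of its neighbours, and so lies in the cubes.
Restricting $\C$ to a cube in which two members differ now gives an ambiguous
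family, a contradiction.

Thus $u_{k(n+3)} \ge u_n^{k^d}$. Since $u_n$ is non-decreasing,
$n^{-d} \log u_n$ converges to $\sup_n (n+3)^{-d} \log u_n$. This is positive,
as $u_1 = 2$ by Theorem~\ref{thm:ext}. On the other hand, an unambiguous set
cannot coincide, on a translate of $[4]^d$, with a pattern of the trap
contained in that translate. Hence
$u_n \le 2^{n^d} \big(1 - 2^{-4^d}\big)^{\lfloor n/4 \rfloor^d}$, and so
$\beta_d < 2$.
\end{proof}

\section{Higher densities and growing dimension}\label{sec:problems}

We have determined the smallest ambiguous families, but we have not
characterized all of them, and we do not know the value of $\beta_2$. Our
methods also do not reach the transition seen by Dempsey and Guinn~\cite{DG},
which concerns the proportion of the mines that can be found by deduction, and
appears at a density between $0.2$ and $0.3$. Their question remains open.

\begin{prob}
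Does this proportion converge, as the board grows, to a continuous function of
the density?
\end{prob}

Finally, the constants in Theorem~\ref{thm:main} depend heavily on $d$. When
$d$ grows with $n$, traps become very large, while cells with clue zero become
rare, and we expect the main difficulty to be getting started.

\begin{prob}
Determine the threshold for $[n]^d$ when $d = d(n) \to \infty$.
\end{prob}

\end{document}
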